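\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[The obstacle problem for Monge-Amp\`ere type functionals]
{A short proof of regularity in the obstacle problem for Monge-Amp\`ere type functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Liu and Zhou on the obstacle problem for Monge-Amp\`ere type functionals in the plane. One penalized equation on a torus provides smooth approximations, and one integral estimate gives strict convexity at all scales. The range of exponents widens from $0\le\alpha\le\frac14$ to $0\le\alpha<\frac13$.
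\end{abstract}

\maketitle

\section{Introduction}

Obstacle problems for the Monge-Amp\`ere equation have a well developed theory, see for instance \cite{Lee,Sa}. A fourth order counterpart is attached to the functional
\begin{equation}\label{J}
J_\alpha(u)=\begin{cases}
\int_\Omega[\det D^2u]^\alpha-\alpha\int_\Omega fu,&\alpha>0,\\[3pt]
\int_\Omega\log\det D^2u-\int_\Omega fu,&\alpha=0,
\end{cases}
\end{equation}
on a bounded domain $\Omega\subset\R^2$, where the Hessian of a convex function is taken almost everywhere. Given boundary data $\varphi$ and an obstacle $\psi$, the problem is to maximize $J_\alpha$ over
\begin{equation}\label{S}
\cS=\{u\in C(\overline\Omega): u\text{ convex},\ u|_{\partial\Omega}=\varphi,\
Du(\Omega)\subset D\varphi(\overline\Omega),\ u\ge\psi\text{ in }\Omega\}.
\end{equation}
Here $Du(\Omega)$ is the set of all subgradients of $u$.

Away from the obstacle, the Euler-Lagrange equation reads
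\begin{equation}\label{EL}
L[u]:=U^{ij}w_{ij}=f,\qquad w=[\det D^2u]^{\alpha-1},
\end{equation}
with $(U^{ij})$ the cofactor matrix of $D^2u$. This is the affine mean curvature equation for $\alpha=\frac14$ and Abreu's equation for $\alpha=0$. Without an obstacle, these two cases were treated by Trudinger and Wang \cite{TW05} and by Zhou \cite{Z}. Sheng, Trudinger and Wang \cite{STW} introduced an obstacle problem for the affine area, and Liu and Zhou \cite[Theorem 1.1]{LZ} proved the following theorem for $0\le\alpha\le\frac14$.

\begin{theorem}\label{main}
Let $0\le\alpha<\frac13$ and $f\in L^\infty(\Omega)$. Let $\varphi$ be smooth and uniformly convex near $\overline\Omega$, and let $\psi$ be convex in $\Omega$ with $\psi<\varphi$ on $\partial\Omega$. Then $J_\alpha$ has exactly one maximizer $u$ in $\cS$. It is strictly convex in $\Omega$, and $u\in C^{1,\gamma}_{loc}(\Omega)$ for some $\gamma=\gamma(\alpha)\in(0,1)$. If $\psi$ is uniformly convex, then $u\in C^{1,1}_{loc}(\Omega)$.
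\end{theorem}

In \cite{LZ} the H\"older exponent is also called $\alpha$, but it is an unspecified constant, produced in Lemma 5.1 there. We assume no regularity of $\partial\Omega$.

The proof in \cite{LZ} approximates $u$ in two stages, using the second boundary value problem for \eqref{EL}. It excludes segments of the graph with an interior endpoint by rotating the graph in $\R^3$, proving a determinant estimate for the rotated equation, and blowing up twice. Segments that join boundary points need a further approximation and a dual argument.

We replace these steps by a study of the matrix
\[
A=[\det D^2u]^\alpha(D^2u)^{-1},\qquad\text{for which}\quad L[u]=\partial_{ij}A^{ij}.
\]
Testing the equation with one uniformly convex competitor bounds $\int\tr A$. If the graph contained a segment, of either kind, every dyadic scale around it would contribute a fixed amount to this integral. The same bound holds in each normalized section, so sections shrink at a geometric rate, and this leads to both regularity statements. Apart from classical facts on convex functions and linear elliptic equations, we quote only the interior estimates of Caffarelli and of Caffarelli and Guti\'errez, which are also used in \cite{LZ}.

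Several ingredients are borrowed. The determinant bounds in Lemma \ref{det} are those of \cite{TW00,TW05,D,Z}, and we include their proofs. Penalization is used in \cite{TW05,STW,LZ}, and the continuity method on a torus follows Feng and Sz\'ekelyhidi \cite{FS}. Bounding the inverse Hessian by testing with convex functions goes back to Donaldson \cite{D}, and the logarithmic divergence is modelled on the Aleksandrov-Heinz theorem for the planar Monge-Amp\`ere equation. The recent work \cite{OA} on the affine Bernstein problem also combines an area bound, an integral identity on caps and a count over logarithmic scales, within a classification of affine limits. The case $\kappa=2$ of Lemma \ref{dual} and the final rescaling correspond to \cite[\S5.2]{LZ}.

Section 2 moves the problem to a torus and collects the classical estimates. Section 3 constructs the approximations and proves uniqueness. The integral estimate and strict convexity occupy Section 4, and Section 5 completes the proof of Theorem \ref{main}.

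\section{Preliminaries}

\subsection{Convex functions}

As $\Omega$ need not be convex, we call a function on an open set convex if at each point it has a supporting affine function lying below it on the whole set. It is uniformly convex if it stays convex after subtracting $c|x|^2$ for some $c>0$. The condition on $\psi$ means that $\limsup_{x\to y}\psi(x)<\varphi(y)$ for all $y\in\partial\Omega$.

We use the following standard facts, see \cite{EG,Fi,TW05}. A convex function $v$ has a Hessian $\partial^2v$ almost everywhere, and this is the density of the absolutely continuous part of the nonnegative matrix measure $D^2v$. The Monge-Amp\`ere measure $\mu[v](E)=|Dv(E)|$ is weakly continuous under uniform convergence, and its absolutely continuous part has density $\det\partial^2v$. Two convex functions in $C(\overline\Omega)$ with the same boundary values and the same Monge-Amp\`ere measure coincide.

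A convex set is \emph{normalized} if it lies between two concentric discs of radii $1$ and $2$. By John's lemma, every bounded open convex set is the image of a normalized one under a linear map.

\subsection{Existence of a maximizer}

Choose $c\in(0,\frac14]$ with $\varphi-c|x|^2$ convex. The supremum of the tangent functions of $\varphi-c|x|^2$ at the points of a compact neighbourhood of $\overline\Omega$ is convex and Lipschitz on $\R^2$. Adding $c|x|^2$ gives a uniformly convex function $\varphi_1$, equal to $\varphi$ near $\overline\Omega$, with $\varphi_1-\frac12|x|^2\to-\infty$ at infinity. For large $R$, the square $Q=(-\frac R2,\frac R2)^2$ contains $\overline\Omega$, and
\[
\Phi(x)=\tfrac12|x|^2+\max_{z\in R\mathbb Z^2}\big(\varphi_1(x-z)-\tfrac12|x-z|^2\big)
\]
equals $\varphi$ near $\overline\Omega$. It is uniformly convex, being a maximum of translates of $\varphi_1$ plus affine functions.

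From now on, periodic means $R\mathbb Z^2$-periodic. Let $\cK$ be the set of convex $v$ on $\R^2$ with $v-\frac12|x|^2$ periodic, so that $\Phi\in\cK$. If $\ell$ supports $v\in\cK$ at $x$, then evaluating at $x\pm Re_i$ gives $|D\ell-x|\le R$. Hence $v-\frac12|x|^2$ is $R$-Lipschitz, and
\begin{equation}\label{growth}
\big|v(y)-\ell(y)-\tfrac12|y-x|^2\big|\le2R|y-x|\qquad\text{for all }y\in\R^2.
\end{equation}

Define $a=b=\Phi$ on $\overline Q\setminus\Omega$ and
\[
a=\max\{\psi,\ \Phi-3R\dist(\cdot,\partial\Omega)\},\qquad b=\Phi+3R\dist(\cdot,\partial\Omega)\qquad\text{in }\Omega,
\]
and extend $a-\Phi$ and $b-\Phi$ periodically. Both functions are continuous, since $\psi<\varphi$ on $\partial\Omega$.

\begin{lemma}\label{class}
Restriction to $\overline\Omega$ identifies $\{v\in\cK:a\le v\le b\}$ with $\cS$. Each $v\in\cS$ satisfies $v<b$ in $\Omega$, and $v>a$ wherever $v>\psi$. Moreover, $\cS$ contains a uniformly convex function $v_0$.
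\end{lemma}

\begin{proof}
Let $u\in C(\overline\Omega)$ equal $\varphi$ on $\partial\Omega$, and let $\bar u$ be its extension by $\Phi$. We claim that $\bar u$ is convex if and only if $u$ is convex and $Du(\Omega)\subset D\varphi(\overline\Omega)$.

Suppose $\bar u$ is convex and $\ell$ supports it at a point of $\Omega$. If the minimum point of $\Phi-\ell$ were outside $\overline\Omega$, it would be a strict local minimum of $\bar u-\ell$, hence its only minimum, which is false. So $D\ell\in D\varphi(\overline\Omega)$.

Conversely, suppose $u$ has the two properties. If $\ell$ supports $u$ at a point of $\Omega$, then the convex function $\Phi-\ell$ has its minimum in $\overline\Omega$ and is nonnegative on $\partial\Omega$. It is therefore nonnegative outside $\Omega$. If $\ell$ supports $\Phi$ at a point outside $\overline\Omega$, then $D\ell\notin D\varphi(\overline\Omega)$. So $u-\ell$ attains its minimum on $\partial\Omega$ and is nonnegative. Thus the continuous function $\bar u$ has supporting functions on a dense set, and the claim follows.

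Convexity on $\R^2$ is a local property, so $\cS$ corresponds to the $v\in\cK$ with $v=\Phi$ on $\overline Q\setminus\Omega$ and $v\ge\psi$ in $\Omega$. Such $v$ satisfy $|v-\Phi|\le2R\dist(\cdot,\partial\Omega)$ in $\Omega$, which gives the first two assertions. For the last, take $v_0=\max\{\Phi,\psi+\eps|x|^2\}$ in $\Omega$, with $\eps>0$ so small that $v_0=\Phi$ near $\partial\Omega$.
\end{proof}

Let $G(t)=t^\alpha/\alpha$, or $G(t)=\log t$ if $\alpha=0$, and set $H(M)=G(\det M)$ for symmetric $M\ge0$. For $M>0$ we have $DH(M)=(\det M)^\alpha M^{-1}$ and
\begin{equation}\label{concave}
D^2H(M)[X,X]\le-(1-2\alpha)(\det M)^\alpha\tr(M^{-1}XM^{-1}X).
\end{equation}
So $H$ is concave and nondecreasing. Also $H(M)\le C(1+\tr M)^{2/3}$. For $v\in\cK$ put
\[
\cI(v)=\int_QH(\partial^2v),\qquad J(v)=\cI(v)-\int_\Omega fv.
\]
Since $\int_Q\tr\partial^2v\le2|Q|$, the functional $\cI$ is bounded above. For $v\in\cS$ we have $\partial^2v=\partial^2\Phi$ almost everywhere on $Q\setminus\Omega$. Hence on $\cS$ the functional $J$ is a positive multiple of $J_\alpha$ plus a constant.

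\begin{lemma}\label{usc}
$\cI$ is upper semicontinuous on $\cK$ under uniform convergence, and $J$ has a maximizer in $\cS$.
\end{lemma}

\begin{proof}
Let $v_\eps\in\cK$ be the standard mollification of $v$. Monotonicity of $H$ and Jensen's inequality give $\cI(v)\le\cI(v_\eps)$. As $\eps\to0$, we have $D^2v_\eps\to\partial^2v$ almost everywhere, and the positive parts of $H(D^2v_\eps)$ are bounded in $L^{3/2}(Q)$. Fatou's lemma gives $\limsup\cI(v_\eps)\le\cI(v)$. Thus $\cI$ is the infimum of the upper semicontinuous functionals $v\mapsto\cI(v_\eps)$. Finally, $\cS$ is compact and $J(v_0)>-\infty$.
\end{proof}

\subsection{Estimates for classical solutions}

Call $u$ \emph{regular} if $u\in C^\infty(\R^2)$ and $D^2u>0$. For such $u$ we write $d=\det D^2u$, $(u^{ij})=(D^2u)^{-1}$ and $A=A[u]=d^\alpha(u^{ij})$. The cofactor matrix is divergence free, so $L[u]=\partial_{ij}A^{ij}$. We denote by $\ell_x$ the tangent function at $x$ and by $S_h(x)=\{u<\ell_x+h\}$ the section of height $h$.

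If $T$ is an invertible linear map and $\tilde u(y)=h^{-1}(u-\ell)(x+Ty)$ with $\ell$ affine, then at corresponding points
\begin{equation}\label{scale}
A[\tilde u]=\rho^{2\alpha}h\,T^{-1}A[u]\,(T^{-1})^t,\qquad L[\tilde u]=\rho^{2\alpha}h\,L[u],\qquad \rho=\frac{|\det T|}{h}.
\end{equation}
In statements involving a number $K\ge1$, the positive constants $C,c$ depend only on $K$ and $\alpha$, unless we say otherwise.

\begin{lemma}\label{det}
Let $u$ be regular.
\begin{itemize}
\item[(i)] If $|Du|\le K$ and $L[u]\le K$ in $B_1$, then $d(0)\le C$.
\item[(ii)] If $|Du-Du(0)|\ge1/K$ on $\partial B_1$ and $L[u]\ge-K$ in $B_1$, then $d(0)\ge c$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $z=\log d$, $\sigma=\Delta u$, $\cL=u^{ij}\partial_{ij}$ and $\langle g,h\rangle=u^{ij}g_ih_j$. In the plane, $\tr(u^{ij})=\sigma/d$ and $\sigma\ge2\sqrt d$. For any smooth function $\Gamma$, direct differentiation gives
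\[
\cL z=(1-\alpha)\langle z,z\rangle-\frac{L[u]}{(1-\alpha)d^\alpha},\qquad
\cL[\Gamma(Du)]=\Gamma_{kl}u_{kl}+\langle\Gamma(Du),z\rangle.
\]

(i) Let $\zeta=1-|x|^2$, $\eps=1/(2K^2)$ and $P=z+2\log\zeta+\eps|Du|^2$. Since $\langle|Du|^2,|Du|^2\rangle\le4K^2\sigma$, we have $\cL(\eps|Du|^2)\ge\eps\sigma-\frac12\langle z,z\rangle$. At a maximum point of $P$ in $B_1$, therefore,
\[
0\ge\cL P\ge\eps\sigma-\frac{8\sigma}{d\zeta^2}-2Kd^{-\alpha}.
\]
As $\sigma\ge2\sqrt d$, this forces $d\zeta^2\le C$ there. Hence $P(0)\le C$.

(ii) Assume $Du(0)=0$. Let $\zeta=K^{-2}-|Du|^2$ and write $2\log\zeta=\Gamma(Du)$. The function $P=-z+\Gamma(Du)+\frac14|x|^2$ has an interior maximum in $B_1\cap\{\zeta>0\}$. There $Dz=D[\Gamma(Du)]+x/2$, so
\[
\langle\Gamma(Du),z\rangle=\langle z,z\rangle-\tfrac12x_k\Gamma_k-\tfrac14u^{ij}x_ix_j
\ge\langle z,z\rangle-\frac C\zeta-\frac\sigma{4d}.
\]
Consequently
\[
0\ge\cL P\ge\frac\sigma{4d}-\frac{C\sigma}{\zeta^2}-\frac C\zeta-2Kd^{-\alpha}.
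\]
One of the three subtracted terms is at least $\sigma/(12d)\ge1/(6\sqrt d)$. In each case $\zeta^2/d\le C$, because $\alpha<\frac12$ and $\zeta\le1$. Hence $P(0)\le C$.
\end{proof}

We quote two interior estimates. Let $u$ be regular, with $B_{1/K}\subset S_h(0)\subset B_K$ and $1/K\le d\le K$ in $S_h(0)$.
\begin{itemize}
\item[(A)] (Caffarelli and Guti\'errez \cite{CG}; see \cite{Le} for the inhomogeneous form.) There is $\beta=\beta(K)\in(0,1)$ such that every smooth $g$ satisfies
\[
\|g\|_{C^\beta(S_{h/2}(0))}\le C\sup_{S_h(0)}\big(|g|+|U^{ij}g_{ij}|\big).
\]
\item[(B)] (Caffarelli \cite{Caf}.) If $\|d\|_{C^\beta(S_h(0))}\le K$ for some $\beta\in(0,1)$, then $\|D^2u\|_{C^\beta(B_{1/(2K)})}\le C(K,\beta)$.
\end{itemize}

\begin{lemma}\label{C2}
Let $u$ be regular, with $|Du|\le K$ and $|L[u]|\le K$ in $B_2$. Suppose that $S_{1/K}(x)\subset B_1(x)$ for all $x\in B_1$. Then $c\le d\le C$ in $B_1$, and $\|D^2u\|_{C^\beta(B_c)}\le C$ for some $\beta=\beta(K,\alpha)>0$.
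\end{lemma}

\begin{proof}
For $x\in B_1$ and $y\in\partial B_1(x)$, convexity gives $|Du(y)-Du(x)|\ge u(y)-\ell_x(y)\ge1/K$. So Lemma \ref{det} bounds $d(x)$ from both sides. For $h\le1/K$ we have $B_{h/(2K)}\subset S_h(0)\subset B_1$. Now apply (A) to $w=d^{\alpha-1}$ in $S_{1/K}(0)$, and then (B) in $S_{1/(2K)}(0)$.
\end{proof}

\section{Approximations}

\subsection{Periodic solutions}

\begin{lemma}\label{torus}
Let $F(x,t)$ be smooth, with $F_t\ge1$ and $F(x,t+\frac12|x|^2)$ periodic in $x$. Then $L[v]=F(x,v)$ has a regular solution $v\in\cK$.
\end{lemma}

\begin{proof}
We apply the continuity method on the torus $\R^2/R\mathbb Z^2$ to
\[
L[v]=F^\tau(x,v):=\tau F(x,v)+(1-\tau)(v-\tfrac12|x|^2),\qquad0\le\tau\le1.
\]
For $\tau=0$, a solution is $\frac12|x|^2$. The linearization at a solution is
\[
\eta\mapsto\partial_{ij}\big(H^{ij,kl}(D^2v)\eta_{kl}\big)-F^\tau_t\eta,
\]
where $H^{ij,kl}$ are the second derivatives of $H$. By \eqref{concave} it is elliptic, self-adjoint and negative definite, hence invertible. So the set of $\tau$ admitting a solution is open.

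For closedness, note that $L[v]=\partial_{ij}A^{ij}$ has mean zero, so $F^\tau(x,v(x))$ vanishes somewhere. Since $F^\tau_t\ge1$ and $v-\frac12|x|^2$ is $R$-Lipschitz, this bounds $v-\frac12|x|^2$, and hence $L[v]$, uniformly in $\tau$. By \eqref{growth}, $S_1(x)\subset B_{4R+2}(x)$ for all $x$. After subtracting a tangent function and making a fixed dilation, Lemma \ref{C2} therefore applies around every point. Thus $D^2v$ is uniformly positive and bounded in $C^\beta$. Schauder estimates, applied alternately to the equation for $w$ and to $\det D^2v=w^{1/(\alpha-1)}$, bound all higher derivatives.
\end{proof}

\subsection{Smooth approximation}

Let $u$ be any maximizer of $J$ in $\cS$. Put $N=\{x\in\Omega:u(x)>\psi(x)\}$ and $K_0=\|f\|_{L^\infty}+1$.

\begin{lemma}\label{approx}
There are regular $u_k\in\cK$, converging uniformly to $u$, such that:
\begin{itemize}
\item[(i)] on each compact subset of $\Omega$, $L[u_k]\le K_0$ for large $k$;
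\item[(ii)] on each compact subset of $N$, $|L[u_k]|\le K_0$ for large $k$;
\item[(iii)] $\sup_k\int_Q\tr A[u_k]<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose smooth periodic $f_k$ with $|f_k|\le\|f\|_{L^\infty}$ and $f_k\to f\chi_\Omega$ in $L^1(Q)$. Choose smooth $g_k,a_k,b_k$, each differing from $\frac12|x|^2$ by a periodic function, that converge uniformly to $u,a,b$, with $a_k\le a$ and $b_k\ge b$. Let $\omega(t)=e^{-1/t}$ for $t>0$ and $\omega(t)=0$ otherwise. Lemma \ref{torus} gives a regular $u_k\in\cK$ with
\begin{equation}\label{pen}
L[u_k]=f_k+u_k-g_k+k\,\omega(u_k-b_k)-k\,\omega(a_k-u_k).
\end{equation}
Write $A_k=A[u_k]$, and let $e_k(x)$ be the distance from $u_k(x)$ to the interval $[a_k(x),b_k(x)]$.

Let $v\in\cS$. Multiply \eqref{pen} by $v-u_k$ and integrate by parts on the torus. Since $D^2v\ge\partial^2v\,dx$ and $a_k\le v\le b_k$, we get
\begin{equation}\label{test}
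\int_QA_k^{ij}(\partial^2v-D^2u_k)_{ij}+k\int_Q\omega(e_k)e_k\le\int_Q(f_k+u_k-g_k)(v-u_k).
\end{equation}
By the concavity of $H$, the first integral is at least $\cI(v)-\cI(u_k)$. Taking $v=u$, we find
\[
\cI(u)-\int_Qf_ku+\int_Q(u_k-g_k)(u_k-u)+k\int_Q\omega(e_k)e_k\le\cI(u_k)-\int_Qf_ku_k.
\]
As $\cI$ is bounded above, this bounds $\|u_k\|_{L^2(Q)}$ and $k\int_Q\omega(e_k)e_k$. The $u_k$ are equi-Lipschitz on $Q$, so every subsequence has a further one converging uniformly to some $\bar u\in\cK$, and $a\le\bar u\le b$. Lemma \ref{usc} now yields
\[
J(u)+\int_Q(\bar u-u)^2\le J(\bar u)\le J(u).
\]
Hence $u_k\to u$.

Assertions (i) and (ii) follow from \eqref{pen}, because $u<b$ in $\Omega$ and $u>a$ in $N$. For (iii), take $v=v_0$ in \eqref{test}. We have $A_k^{ij}(\partial^2v_0)_{ij}\ge c\tr A_k$, while $A_k^{ij}(u_k)_{ij}=2[\det D^2u_k]^\alpha\le2(1+\Delta u_k)$ has bounded integral.
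\end{proof}

\begin{corollary}\label{unique}
The measure $\mu[u]$ has a locally bounded density in $\Omega$, and the maximizer is unique.
\end{corollary}

\begin{proof}
By Lemmas \ref{approx}(i) and \ref{det}(i), $\det D^2u_k$ is bounded on each compact subset of $\Omega$, uniformly for large $k$. Weak continuity gives the first assertion, for every maximizer.

Let $u,u'$ be maximizers. The function $\sqrt{\det M}$ is concave, and $t\mapsto G(t^2)$ is increasing and strictly concave. So $J(\frac{u+u'}2)>J(u)$ unless $\det\partial^2u=\det\partial^2u'$ almost everywhere. Hence $\mu[u]=\mu[u']$ in $\Omega$, and $u=u'$.
\end{proof}

\section{Strict convexity}

\subsection{An integral estimate}

The first lemma shows that $A$ is comparable to the identity on a definite part of a normalized sublevel set. It needs only an upper bound on $L[u]$.

\begin{lemma}\label{cap}
Let $u$ be regular and $q$ smooth and convex, and suppose that $v=u+q$ satisfies $v\ge0=v(0)$. Assume that $V=\{v<1\}$ is normalized and that
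\[
\int_V\big(A^{ij}q_{ij}+L[u]_+\big)\le K,\qquad A=A[u].
\]
Then $E=\{v<\frac12\}$ satisfies $\int_E\tr A\le C$, and $A\ge c\,\Id$ on a subset of $E$ of area at least $\frac14$.
\end{lemma}

\begin{proof}
Fix $\theta\in(\alpha,\frac13)$, so that $\nu=(1-\theta)/\theta>2$. Since $d\le\det D^2v$, Young's inequality gives
\[
d^\theta\le(1+|Dv|)^{-\nu}\det D^2v+(1+|Dv|).
\]
The first term has integral at most $\int_{\R^2}(1+|p|)^{-\nu}dp<\infty$. The second has bounded integral over $V$, because $v$ has total variation at most $2$ on every chord of $V$. Hence
\begin{equation}\label{area}
\int_Vd^\theta\le C,\qquad\text{and so}\qquad\int_Vd^\alpha\le C.
\end{equation}

Let $s=\frac34+\frac1{128}|x|^2-v$ on $V$. Since $V\subset B_4$, the function $s_+^3$ is in $C^2_c(V)$ and $s\le1$. Also $s\ge\frac14$ on $E$. Integrating by parts,
\[
\int_Vs_+^3L[u]=\int_VA^{ij}(s_+^3)_{ij}\ge3\int_Vs_+^2\big(\tfrac1{64}\tr A-2d^\alpha-A^{ij}q_{ij}\big).
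\]
This proves $\int_E\tr A\le C$.

By convexity $E\supset\frac12V$, so $|E|\ge\frac\pi4$. By Chebyshev's inequality, $\tr A\le C$ and $d\le C$ on a subset of $E$ of area at least $\frac14$. There $\det A=d^{2\alpha-1}\ge c$, and so $A\ge c\,\Id$.
\end{proof}

\begin{lemma}\label{key}
Let $u$ be regular, with $u\ge0=u(0)$. Suppose that $V=\{u+|x|^2<1\}$ satisfies
\[
|V|\ge\frac1K,\qquad\int_V\big(\tr A+L[u]_+\big)\le K.
\]
Then $\{u<\delta\}\subset B_{1/2}$ for some $\delta=\delta(K,\alpha)>0$.
\end{lemma}

\begin{proof}
Let $y\in\partial B_{1/2}$ and $\tau=u(y)$. It suffices to bound $\tau$ from below, so assume $\tau<\frac12$. For $2\tau\le m\le1$ consider the convex set
\[
V_m=\{u+m|x|^2<m\}.
\]
It contains $0$ and $y$, and $mV\subset V_m\subset V\subset B_1$. As $|V|\ge1/K$, some point of $mV$ is at distance at least $m/(4K)$ from the line through $0$ and $y$. Hence $|V_m|\ge cm$.

Choose a linear map $T$ with $\tilde V=T^{-1}V_m$ normalized. Then
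\[
\rho=\frac{|\det T|}m\ge c,\qquad\|T\|\ge\tfrac14\diam V_m\ge\tfrac18.
\]
Let $\tilde u(x)=u(Tx)/m$, $\tilde A=A[\tilde u]$ and $q(x)=|Tx|^2$, so that $\tilde V=\{\tilde u+q<1\}$. By \eqref{scale},
\[
\int_{\tilde V}\big(\tilde A^{ij}q_{ij}+L[\tilde u]_+\big)
=\rho^{2\alpha-1}\int_{V_m}\big(2\tr A+L[u]_+\big)\le C.
\]
So Lemma \ref{cap} applies to $\tilde u$ and $q$. Transforming back, we obtain a subset of $V$ of area at least $\rho m/4$ on which
\[
\tr A=\rho^{-2\alpha}m^{-1}\tr(T\tilde AT^t)\ge c\,\rho^{-2\alpha}m^{-1}.
\]
Integrating over this subset gives $\rho^{1-2\alpha}\le C$, so $c\le\rho\le C$. Thus there is $c_1=c_1(K,\alpha)>0$ with
\[
\big|\{x\in V:\tr A\ge c_1/m\}\big|\ge c_1m\qquad\text{for all }m\in[2\tau,1].
\]
It follows that
\[
K\ge\int_V\tr A\ge\int_{c_1}^{c_1/(2\tau)}\frac{c_1^2}t\,dt=c_1^2\log\frac1{2\tau}.\qedhere
\]
\end{proof}

\subsection{Shrinking of sections}

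We apply Lemma \ref{key} twice. In a normalized section, the bound on $\int\tr A$ comes from Lemma \ref{cap}. At a fixed scale in $\Omega$, it comes from Lemma \ref{approx}(iii).

\begin{lemma}\label{half}
There is $\kappa=\kappa(\alpha)>2$ with the following property. If $u$ is regular, $S_h(x)\subset B_1(x)$, and $h^{1-2\alpha}L[u]\le1$ in $S_h(x)$, then
\begin{equation}\label{shrink}
\diam S_{th}(x)\le2t^{1/\kappa}\diam S_h(x)\qquad\text{for }0<t\le1.
\end{equation}
\end{lemma}

\begin{proof}
Let $\tilde u(y)=h^{-1}(u-\ell_x)(x+Ty)$, where $T$ is chosen so that $S=\{\tilde u<1\}$ is normalized. Then $|\det T|\le1$, so $L[\tilde u]\le1$ in $S$ by \eqref{scale}. Lemma \ref{cap} with $q=0$ bounds the integral of $\tr A[\tilde u]$ over $\{\tilde u<\frac12\}$. Since $S\subset B_4$,
\[
\tfrac18S\subset\{2\tilde u+|y|^2<1\}\subset\{\tilde u<\tfrac12\}.
\]
So Lemma \ref{key} applies to $2\tilde u$, with $K$ depending only on $\alpha$. It gives $\{\tilde u<2^{-\kappa}\}\subset B_{1/2}$ for some $\kappa=\kappa(\alpha)>2$. Therefore
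\[
\diam S_{2^{-\kappa}h}(x)\le\|T\|\le\tfrac12\diam S_h(x).
\]
The hypotheses persist at smaller heights, and iteration gives \eqref{shrink}.
\end{proof}

We return to the maximizer $u$ and its approximations $u_k$.

\begin{corollary}\label{strict}
Let $\Omega'\Subset\Omega$. There is $h_0\in(0,1]$ such that, for all large $k$, the sections of $u_k$ satisfy \eqref{shrink} whenever $x\in\Omega'$ and $h\le h_0$. Moreover, there is $c>0$ such that at each $x\in\Omega'$ the maximizer $u$ has a supporting function $\ell_x$ with
\begin{equation}\label{lower}
u(y)-\ell_x(y)\ge c|y-x|^\kappa\qquad\text{for }|y-x|\le1.
\end{equation}
In particular, $u$ is strictly convex in $\Omega$.
\end{corollary}

\begin{proof}
Fix $r_0\in(0,1]$ smaller than $\dist(\Omega',\partial\Omega)$, and let $\ell^k_x$ be the tangent function of $u_k$ at $x\in\Omega'$. By \eqref{growth}, the function $y\mapsto(u_k-\ell_x^k)(x+r_0y)$ is at most $C|y|$ in $B_1$. Together with Lemma \ref{approx}(i) and (iii), this shows that it satisfies the hypotheses of Lemma \ref{key}, uniformly in $x$ and in large $k$. So there is $h_0\in(0,1]$ for which the section $S_{h_0}(x)$ of $u_k$ lies in $B_{r_0/2}(x)$. Decrease $h_0$ so that $h_0^{1-2\alpha}K_0\le1$. Then Lemma \ref{half} gives \eqref{shrink}.

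In particular $\diam S_{th_0}(x)\le2t^{1/\kappa}$ for $t\le1$, which yields \eqref{lower} for $u_k$ and $\ell^k_x$. We let $k\to\infty$ along a subsequence on which $\ell^k_x$ converges. Finally, \eqref{lower} shows that $u$ is not affine on any segment with midpoint $x$.
\end{proof}

\section{Regularity}

\subsection{$C^{1,\gamma}$ regularity}

In the plane, an upper bound on the Monge-Amp\`ere measure turns growth from below into growth from above.

\begin{lemma}\label{dual}
Let $\kappa\ge2$ and $\kappa'=\kappa/(\kappa-1)$. Let $v$ be convex on $\R^2$, with $v(0)=0$, $v\ge|x|^\kappa/K$ on $\overline B_1$, and $\mu[v]\le K\,dx$ in $B_1$. Then $v\le C|x|^{\kappa'}$ in $B_c$, where $C,c$ depend only on $K$ and $\kappa$.
\end{lemma}

\begin{proof}
Let $v^*(p)=\max_{x\in\overline B_1}(p\cdot x-v(x))$, so that $0\le v^*(p)\le C_1|p|^{\kappa'}$. For $|p|<1/K$ the maximum is attained at a point $x\in B_1$. Then $p$ is a subgradient of $v$ at $x$, and $x$ is a subgradient of $v^*$ at $p$.

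Let $0<|p|\le\eps$ and $v^*(p)<h\le2C_1|p|^{\kappa'}$. Choose $p'\perp p$ with $|p'|=h^{1/\kappa'}$. For small $\eps=\eps(K,\kappa)$, the triangle with vertices $0,p,p'$ lies in $B_{1/K}$, and $0\le v^*\le Ch$ on it by convexity. If $\xi$ belongs to the rectangle
\[
\Pi=\{sp+tp':\tfrac16\le s,t\le\tfrac13\},
\]
then $\xi\pm p/6$ and $\xi\pm p'/6$ lie in the triangle. So every subgradient $x$ of $v^*$ at $\xi$ satisfies $|x\cdot p|+|x\cdot p'|\le Ch$. Thus $\Pi$ is covered by the subgradients of $v$ on a subset of $B_1$ of area at most $Ch^2/(|p||p'|)$. The bound on $\mu[v]$ gives $|p||p'|\le Ch$, that is, $h\ge c|p|^\kappa$.

Letting $h\downarrow v^*(p)$, we get $v^*(p)\ge c|p|^\kappa$ for $|p|\le\eps$. By convexity, $v^*(p)\ge c\eps^{\kappa-1}|p|$ for $|p|\ge\eps$. Hence $v(x)=\sup_p(p\cdot x-v^*(p))\le C|x|^{\kappa'}$ for small $|x|$.
\end{proof}

Let $\Omega'\Subset\Omega$. By \eqref{lower} and Corollary \ref{unique}, Lemma \ref{dual} applies to $u-\ell_x$ after a translation and a fixed dilation. It gives
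\[
0\le u(y)-\ell_x(y)\le C|y-x|^{1+\gamma},\qquad\gamma=\frac1{\kappa-1},
\]
for $x\in\Omega'$ and $|y-x|\le c$. For a convex function this implies $|Du(y)-Du(x)|\le C|y-x|^\gamma$ when $|y-x|\le c/2$. Hence $u\in C^{1,\gamma}_{loc}(\Omega)$.

\subsection{$C^{1,1}$ regularity}

Now let $\psi$ be uniformly convex, and let $\mathcal T=\Omega\setminus N$ be the contact set. Fix a ball $\Omega'\Subset\Omega$ and $r_0\in(0,1]$ with $3r_0<\dist(\Omega',\partial\Omega)$. Let $\Omega''$ be the $2r_0$-neighbourhood of $\Omega'$, and take $h_0$ from Corollary \ref{strict} for $\Omega''$. The constants below may depend on these sets and on the data, but not on the points considered or on $k$.

\smallskip
\emph{Contact points.} Let $x_0\in\mathcal T\cap\Omega''$. A supporting function of $\psi$ at $x_0$ also supports $u$, so it is the tangent function $\ell_{x_0}$ of $u$. Hence $u-\ell_{x_0}\ge c|y-x_0|^2$ in $B_{r_0}(x_0)$. Lemma \ref{dual} with $\kappa=2$ gives a quadratic upper bound in a ball of fixed radius. By convexity and \eqref{growth}, both bounds extend to the whole plane with other constants:
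\begin{equation}\label{contact}
c|y-x_0|^2\le u(y)-\ell_{x_0}(y)\le C|y-x_0|^2\qquad\text{for all }y\in\R^2.
\end{equation}

\emph{Other points.} Let $x\in\Omega'\cap N$ and $r=\min\{r_0,\dist(x,\mathcal T)\}$. There is an affine function $\ell$ with
\begin{equation}\label{quad}
c|y-x|^2-Cr^2\le u(y)-\ell(y)\le C|y-x|^2+Cr^2\qquad\text{for all }y\in\R^2.
\end{equation}
Indeed, this follows from \eqref{contact} at a nearest contact point if $r<r_0$, and from \eqref{growth} if $r=r_0$. Since $u_k\to u$ uniformly on $\R^2$, \eqref{quad} holds for $u_k$ with a larger $C$, once $k$ is large depending on $x$. Set
\[
\tilde u(y)=(4/r)^2\,(u_k-\ell)(x+ry/4).
\]
Then $c|y|^2-C\le\tilde u\le C|y|^2+C$. So $|D\tilde u|\le C$ in $B_2$, and the sections $S_{h_0}(y)$ of $\tilde u$ with $y\in B_1$ have diameter at most $C$. They correspond to sections of $u_k$ at points of $\Omega''$, with height at most $h_0$. By Corollary \ref{strict}, there is a fixed $t>0$ with $S_{th_0}(y)\subset B_1(y)$ for all $y\in B_1$.

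Moreover $\overline B_{r/2}(x)\subset N$, so $|L[\tilde u]|\le K_0$ in $B_2$ for large $k$, by Lemma \ref{approx}(ii) and \eqref{scale}. Lemma \ref{C2} now gives $D^2u_k\le C\,\Id$ in $B_{cr}(x)$. Letting $k\to\infty$, we see that $u-C|\cdot|^2$ is concave near $x$.

\smallskip
Together with \eqref{contact}, this shows that
\[
\limsup_{y\to0}\frac{u(x+y)+u(x-y)-2u(x)}{|y|^2}\le C_2\qquad\text{for every }x\in\Omega',
\]
with one constant $C_2>0$. Hence, for any affine $\ell$, the restriction of $u-C_2|\cdot|^2-\ell$ to a segment in $\Omega'$ has no interior minimum. So $u-C_2|\cdot|^2$ is concave in $\Omega'$. As $u$ is also convex, $u\in C^{1,1}(\Omega')$.

Existence, uniqueness and strict convexity were obtained in Lemma \ref{usc}, Corollary \ref{unique} and Corollary \ref{strict}. Theorem \ref{main} is proved. \qed

\end{document}
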